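\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\bF}{\mathbb F}\newcommand{\bQ}{\mathbb Q}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cL}{\mathscr L}\newcommand{\cN}{\mathscr N}\newcommand{\cH}{\mathscr H}
\newcommand{\cT}{\mathscr T}\newcommand{\cV}{\mathscr V}\newcommand{\caO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}\newcommand{\fa}{\mathfrak a}
\newcommand{\sm}{\smallsetminus}\newcommand{\nr}{\mathrm{nr}}\newcommand{\fl}{\mathrm{fl}}
\newcommand{\Gal}{\mathrm G}\newcommand{\coh}{\mathrm H}\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\rd}{rd}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cores}{cor}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cd}{cd}\DeclareMathOperator{\scd}{scd}
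\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\im}{im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{keyThm}{Theorem \ref{thm:key}}
\newtheorem*{introThm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Hasse principles and the $K(\pi,1)$-property without stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Hasse principle, in the limit under corestriction, for every set $S$ of primes of a number field $K$ such that $\sum_{\fp\in S}\Nm\fp^{-s}$ diverges for all $s<1$. This covers all sets of positive density and many of density zero. For such $S$, the field $K_S$ realizes all local extensions, Riemann's existence theorem holds, and $\Spec\caO_{K,S}$ is a $K(\pi,1)$ for all $p$. We also prove Ivanov's conjecture that the auxiliary primes in Schmidt's $K(\pi,1)$-theorem can be taken from a sharply $p$-stable set.
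\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this article is to remove the stability hypothesis from the theory of \cite{Iv1}. A set of primes is stable for an extension $\cL/K$ if its density stays away from zero in all finite subextensions. The main theorem of \cite{Iv1} (Theorem 4.1 there) is a Hasse principle under a quantitative form of this condition. We replace stability by a growth condition over $K$ alone.

Let $\tau(T)\in[0,1]$ be the exponent of convergence of $\sum_{\fp\in T}\Nm\fp^{-s}$. Let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros of all Dedekind zeta functions. We call $T$ \emph{large} if $\tau(T)=1$ or $\tau(T)>\Theta$. Every set of positive upper density is large, and so is every set with $x^{1-o(1)}$ elements of norm at most $x$. The recent preprint \cite[Theorem 17.1]{Li} bounds $\Theta$ by an absolute constant smaller than $1$, and the generalized Riemann hypothesis says that $\Theta=\frac12$. Our proofs use neither statement.

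The main result is the following. For $V$ finite, $\Sha^1(L_V/L,T;A)$ is the finite group of classes in $\coh^1(L,A)$ which are unramified outside $V$ and vanish at all primes over $T$.

\begin{keyThm}
Let $S,T,R,V$ be sets of primes of a number field $K$, with $S$ infinite, $T$ large and $R,V$ finite. For every finite $\Gal_{K,V}$-module $A$,
\[ \varprojlim_{K_S^R/L/K,\ \cores}\Sha^1(L_V/L,T;A)=0. \]
\end{keyThm}

The theorem of \cite{Iv1} concerns a fixed field $L$. Without stability it can fail for all sufficiently big $L$ (Example \ref{ex:anti}), so the limit is necessary. The limit form is also the one needed for the applications.

\begin{introThm}[cf. Theorems \ref{thm:appl}, \ref{thm:kpi} and \ref{thm:finite}]
Let $S$ be a large set of primes of $K$, let $R\subseteq S$ be finite, and let $p$ be any rational prime. In (C) and (E) assume that $p$ is odd or $K$ is totally imaginary.
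\begin{itemize}
\item[(A)] (Local extensions) $K^R_{S,\fp}=\overline{K_\fp}$ for $\fp\in S\sm R$, and $K^R_{S,\fp}=K_\fp^{\nr}$ for $\fp\notin S$.
\item[(B)] (Riemann's existence theorem) For $T\supseteq S$, the group $\Gal_{K_T/K_S^R}(p)$ is the free pro-$p$ product of the local groups at the primes over $R\cup(T\sm S)$.
\item[(C)] (Cohomological dimension) $\cd_p\Gal_{K,S}^R=2$.
\item[(D)] ($K(\pi,1)$-property) $\Spec\caO_{K,S}$ is a $K(\pi,1)$.
\item[(E)] (Finite sets) Suppose that $S\cap\cs(K(\mu_p)/K)$ has positive upper density. Then for every finite set $S_0$ there is a finite $S_1\subseteq S$ such that $\Spec\caO_{K,S_0\cup S_1}$ is a pro-$p$ $K(\pi,1)$.
\end{itemize}
\end{introThm}

For sets of density one, (A)--(D) are essentially in \cite{NSW}. Their $p$-parts are proved in \cite{Iv1} for sharply $p$-stable sets. Ivanov \cite{Iv2} later obtained (A) whenever $S$ contains a Chebotarev set up to density zero, and Ivanov and Paladino \cite{IP} applied stable sets to local-global divisibility. Chenevier and Clozel \cite{CC} realize local extensions by automorphic methods even for finite $S$, but need $R=\emptyset$ and a rational prime invertible in $\caO_{K,S}$. Part (E) is due to Schmidt \cite{Sch} for density one and odd $p$. It proves the conjecture in \cite[\S6]{Iv1}, in the stronger of its two forms. The further equality $\scd_p\Gal^R_{K,S}=2$ stated in \cite{Iv1} is absent from (C) because it can fail, even for sharply $p$-stable sets (Example \ref{ex:scd}).

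As in \cite{Iv1}, we start from the fact that an extension in which many primes split has small degree. We apply it in a tower of bounded root discriminant. There a non-zero compatible system of classes forces the $p$-rank of $\Sha^1$ to grow linearly with the degree, while largeness allows only sublinear growth. Linear growth in such towers is studied in \cite{HM}, and we produce free modules by the argument used for Minkowski units in \cite{Oz,HMR}. The main difficulty is that $T$ may have no primes of degree one in the field where the classes live. A norm relation in an auxiliary solvable extension overcomes it.

We do not know whether (A)--(D) hold for every infinite $S$. Under the generalized Riemann hypothesis our method reaches exponent $>\frac12$.

\subsection*{Outline of the article}
Section \ref{sec:large} contains the analytic input and Section \ref{sec:aux} the class field theory. We prove the main result in Section \ref{sec:sha}, parts (A)--(C) in Section \ref{sec:appl}, and parts (D) and (E) in Section \ref{sec:kpi}.

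\subsection*{Notation}
We follow \cite{Iv1,NSW}. Thus $K_S^R$ is the maximal extension of $K$ unramified outside $S$ and completely split in $R$, with group $\Gal^R_{K,S}$, and $(p)$ marks maximal pro-$p$ subextensions and quotients. A real prime which becomes complex counts as ramified. We write $S(L)$ for the pull-back of $S$ to $L$, $P_{M/K}(\sigma)$ for the set of unramified primes with Frobenius class that of $\sigma$, and $\cs(M/K)=P_{M/K}(1)$. The root discriminant of $F$ is $\rd(F)$. For a finite group $H$ we put $N_H=\sum_{h\in H}h$. Omitted coefficients are $\bF_p$.

\section{Large sets of primes}\label{sec:large}

\subsection{Key definition}

\begin{Def}
The \textbf{exponent} $\tau(T)$ is the infimum of all $s>0$ with $\sum_{\fp\in T}\Nm\fp^{-s}<\infty$, the sum being over finite primes. The set $T$ is \textbf{large} if $\tau(T)=1$ or $\tau(T)>\Theta$.
\end{Def}

Put $T_x=\{\fp\in T: x<\Nm\fp\le2x\}$. If $0<\theta<\tau(T)$, then $\#T_x\ge x^\theta$ for arbitrarily big $x$.

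\begin{lm}\label{lm:g}
If $T$ is large (resp. infinite), there is $g\in\Gal_K$ such that $T(F)\cap P_{M/F}(g)$ is large (resp. infinite) for every finite $F/K$ fixed by $g$ and every finite Galois $M/F$.
\end{lm}

\begin{proof}
In a finite partition of a large set, one part is large. So for finite Galois $M/K$ the sets $\{\sigma: T\cap P_{M/K}(\sigma)\text{ is large}\}$ form an inverse system of non-empty finite sets. Take $g$ in its limit. Given $M/F$, we may enlarge $M$ to be Galois over $K$. A prime of $M$ with Frobenius $g$ over $K$ has restrictions of equal norm to $F$ and $K$, which gives the claim. The case of infinite sets is the same.
\end{proof}

\subsection{Counting primes in fields of growing degree}

If $F'/F$ is Galois and unramified at the finite primes not dividing an integer $r\geq1$, then \cite[Proposition 5]{Se}
\begin{equation}\label{eq:rd}
\rd(F')\le r\,[F':F]\rd(F).
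\end{equation}
For tame extensions the factor $[F':F]$ can be omitted.

Fix $\rho,n,r$. Call an abelian extension $M/F$ of number fields \emph{admissible} if $\rd(F)\le\rho$, its exponent divides $n$, and it is unramified at the finite primes not dividing $r$. For $\sigma\in\Gal_{M/F}$, let $\pi_\sigma(x)$ count the primes $\fp\nmid r$ of $F$ with Frobenius $\sigma$ and $x<\Nm\fp\le2x$. We need a Brun--Titchmarsh bound in the spirit of \cite{TZ}, valid once $\log x$ exceeds a constant multiple of the degree.

\begin{lm}\label{lm:BT}
Let $M/F$ be admissible, $d=[F:\bQ]$ and $x\ge1$.
\begin{itemize}
\item[(i)] For $\eta>0$ there is $c=c(\eta,\rho,n,r)$ with $\pi_\sigma(x)\le c\,e^{\eta d}x/[M:F]+e^{cd}$.
\item[(ii)] For $\Theta<\theta<1$ there is $c=c(\theta,\rho,n,r)$ with $\pi_\sigma(x)\le c\,x/[M:F]+c\,d\,x^\theta$.
\end{itemize}
\end{lm}

\begin{proof}
Let $\psi$ be a character of $\Gal_{M/F}$. The conductor of $L(s,\psi)$ divides the discriminant of the field cut out by $\psi$, so it is $e^{O(d)}$ by \eqref{eq:rd}.

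(i) Let $z\ge r$. Remove the Euler factors over rational primes $\le z$ to get $L^*(s,\psi)$ and $\zeta^*(s)$, and let $\kappa$ be the residue of $\zeta^*$ at $1$. For $1<s\le2$, the Hadamard product gives Stark's inequality \cite{St}
\[ -\frac{{\zeta^*}'}{\zeta^*}(s)\le-\frac{\zeta_F'}{\zeta_F}(s)\le\frac1{s-1}+1+\frac d2\log\rho. \]
Indeed, the zeros and the gamma factors contribute negative terms. Integrating from $1$ to $1+\alpha\le2$ gives
\[ \kappa\le\alpha e^\alpha\rho^{\alpha d/2}\zeta^*(1+\alpha)\le e\Big(\rho^{\alpha/2}\prod_{\ell>z}(1-\ell^{-1-\alpha})^{-1}\Big)^d. \]
Choose first $\alpha$ and then $z$ so that this is at most $e^{1+\eta d/2}$.

Let $\fa$ run over the ideals prime to all $\ell\le z$ with Artin symbol $\sigma$. By Mellin inversion,
\[ \sum_\fa\frac1{\Nm\fa}\exp\Big(-\frac{\log^2(\Nm\fa/x)}{4d}\Big)=\frac{\sqrt{4\pi d}}{[M:F]}\sum_\psi\frac{\bar\psi(\sigma)}{2\pi i}\int_{(1)}L^*(1+s,\psi)e^{ds^2}x^s\,ds. \]
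The functional equation gives $|L^*(-\frac12+it,\psi)|\le e^{O(d)}(1+|t|)^d$. Moving the contour to $\Re s=-\frac32$ therefore bounds the sum by $\sqrt{4\pi d}\,\kappa/[M:F]+e^{O(d)}x^{-3/2}$. With at most $zd$ exceptions, each prime counted by $\pi_\sigma(x)$ contributes at least $1/(4x)$. This proves (i).

(ii) The zeros of $L(s,\psi)$ in the critical strip are zeros of $\zeta_M$. Hence $(L'/L)(\theta+it,\psi)=O(d\log(2+|t|))$ by \cite[Proposition 5.7]{IK}. Integrate $-(L'/L)(s,\psi)e^{s^2}x^s$ over $\Re s=2$ and move the contour to $\Re s=\theta$. The sum of $\Lambda(\fa)\exp(-\frac14\log^2(\Nm\fa/x))\psi(\fa)$ is then $O(dx^\theta)$, plus $e\sqrt{4\pi}\,x$ if $\psi=1$. Average against $\bar\psi(\sigma)$. All resulting terms are non-negative, so (ii) follows.
\end{proof}

\begin{prop}\label{prop:count}
Let $T$ be large and $b,\epsilon>0$. For arbitrarily big $m$ there is an $x$ with $T_x\ne\emptyset$ and
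\[ \pi_\sigma(x)\le\#T_x\cdot\Big(\frac{e^{\epsilon m}}{[M:F]}+\frac1{m^2}\Big) \]
for all admissible $M/F$ with $[F:\bQ]\le bm$ and all $\sigma\in\Gal_{M/F}$.
\end{prop}

\begin{proof}
If $\tau(T)=1$, use Lemma \ref{lm:BT}(i) with $\eta=\epsilon/3b$, and define $m$ by $\log x=(cb+\epsilon)m$. For arbitrarily big $x$ we have $\#T_x\ge xe^{-\epsilon m/3}$. Then $\pi_\sigma(x)/\#T_x\le ce^{2\epsilon m/3}/[M:F]+e^{-2\epsilon m/3}$. If $\tau(T)>\Theta$, choose $\Theta<\theta<\theta'<\tau(T)$ and big $x$ with $\#T_x\ge x^{\theta'}$. Then use Lemma \ref{lm:BT}(ii) with $m=\log^2x$.
\end{proof}

\section{Auxiliary extensions}\label{sec:aux}

Let $R$ be a finite set of primes of $K$ and put $u=[K:\bQ]+\#R$. For finite $F/K$, the group $\caO_{F,R}^\times$ is generated by $u[F:K]$ elements. Let $W$ be a finite set of finite primes of $F$ not over $R$. Let $\Cl_W^R(F)$ be the ray class group modulo $\prod_{w\in W}w$, divided by the classes of the finite primes over $R$. Its class field lies in $F_W^R$. With $k_w$ the residue field, there is an exact sequence
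\begin{equation}\label{eq:ray}
\caO_{F,R}^\times\longrightarrow\prod_{w\in W}k_w^\times\longrightarrow\Cl_W^R(F)\longrightarrow\Cl_\emptyset^R(F)\longrightarrow0.
\end{equation}

\begin{lm}\label{lm:aux}
Let $p\mid n$. Let $W$ be a finite set of primes of $K$ of norm $\equiv1\bmod n$, disjoint from $R$, and let $F/K$ be finite and completely split in $W$.
\begin{itemize}
\item[(i)] If $\#W>u$, then $F_W^R/F$ has a subextension with group $(\bZ/n\bZ)^{[F:K]}$.
\item[(ii)] Let $F_1/F$ be completely split in $W$ and Galois, with group $\Delta$ of order $k$ prime to $p$. Let $B$ be a simple $\bF_p[\Delta]$-module. If $\#W>ku$, then $(F_1)_W^R/F_1$ has a subextension which is Galois over $F$ with group $B\rtimes\Delta$.
\item[(iii)] If $\#W\ge6u$, then every open subgroup of $\Gal^R_{K,W}(p)$ surjects onto $(\bZ/p\bZ)^2$.
\end{itemize}
\end{lm}

\begin{proof}
(i) By \eqref{eq:ray}, the finite abelian group $\Cl_W^R(F)$ has a subquotient $(\bZ/n\bZ)^{(\#W-u)[F:K]}$, and hence also such a quotient.

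(ii) Over $F_1$, the second term of \eqref{eq:ray} modulo $p$ is free over $\bF_p[\Delta]$ of rank $\#W[F:K]$. The image of the units has smaller dimension than this rank. So $B$ is a composition factor of $\Cl_W^R(F_1)$. As $p\nmid k$, it is a quotient, and the resulting extension of $\Delta$ by $B$ splits.

(iii) The generator and relation ranks satisfy $h^1\ge\#W-u\ge5u$ and $h^2\le h^1+u$ \cite[X \S7]{NSW}. Thus $h^2<(h^1)^2/4$, and the group is infinite by the Golod--Shafarevich theorem. Its open subgroups have finite abelianization, since the ramification is tame. Hence they are not procyclic.
\end{proof}

To use this lemma we need primes of norm $\equiv1\bmod n$, and $S$ may contain none. We create them by the classical count of ambiguous ideals (cf. \cite{Br}).

\begin{prop}\label{prop:roots}
Let $S$ be infinite, $g\in\Gal_K$ and $n,C\ge1$. There is a finite subextension $F$ of $K_S^R/K$, fixed by $g$, which has at least $C[F:K]$ primes of norm $\equiv1\bmod n$ over $S\sm R$. If $n$ is a power of $p$ and $S\cap\cs(K(\mu_p)/K)$ is infinite, one can take $F\subseteq K_S^R(p)$.
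\end{prop}

\begin{proof}
We use induction on $n$. The case $n=1$ is trivial, and so is $n=p$ in the second assertion. Remove from $S$ the primes dividing $n$. Put $f=\varphi(n)$, resp. $f=n/p$. By induction there is such an $F$ with a set $W$ of $t\ge C'[F:K]$ primes of norm $\equiv1\bmod f$ over $S\sm R$, where $C'$ is as big as we like. Raising these norms to the power $f$ makes them $\equiv1\bmod n$. We do this one prime factor $\ell$ of $f$ at a time. It thus suffices to find $F'\subseteq F_W^R(\ell)$, fixed by $g$, with at least $C''[F':K]$ primes over $W$ whose residue degree over $F$ is divisible by $\ell$, where $C''\to\infty$ as $C'\to\infty$.

Let $A_W$ be the $\ell$-part of $\Cl_W^R(F)/\langle g\rangle$. Let $Z\subseteq A_\emptyset$ be generated by the classes of $W$, and let $z(F)$ be its rank. In the class field $F'$ of $A_\emptyset/\ell Z$, at least $z(F)$ primes of $W$ have residue degree exactly $\ell$. They yield $z(F)[F':F]/\ell$ primes of $F'$. So we are done if $z(F)\ge t/2$.

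Otherwise divide $A_W$ by lifts of $z(F)$ generators of $Z$. In the quotient, let $I$ be the subgroup generated by inertia. By \eqref{eq:ray} its rank is at least $t_0=t/2-(u+1)[F:K]$, which we may assume positive. Choose a homomorphism $I\to\bF_\ell$ which is non-zero on at least $t_0$ of the inertia groups. Let $F_0\subset F_1$ be the fixed fields of $I$ and of the kernel. Then $W$ splits completely in $F_0$, and $F_1/F_0$ is cyclic of degree $\ell$, with ramified primes $w_1,\dots,w_{t_1}$, where $t_1\ge t_0[F_0:F]$.

A relation $\prod w_i^{a_i}=\alpha\caO_{F_1,R}$ defines the class of $\sigma\mapsto\sigma\alpha/\alpha$ in $\coh^1(F_1/F_0,\caO_{F_1,R}^\times)$. This group is a subquotient of $\caO_{F_1,R}^\times$, so has rank at most $u[F_1:K]$. If the class vanishes, then $\alpha\in F_0^\times\caO_{F_1,R}^\times$, so $\ell$ divides all $a_i$. Hence the $w_i$ generate a subgroup of $\Cl_\emptyset^R(F_1)$ of $\ell$-rank at least $t_1-u[F_1:K]$. With $z(F_1)$ defined by $W(F_1)$, we get
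\[ \frac{z(F_1)}{[F_1:K]}\ge\frac{C'/2-u-1}{\ell}-u-1. \]
Now apply the construction of $F'$ to $F_1$.
\end{proof}

\section{Shafarevich--Tate groups of large sets}\label{sec:sha}

\subsection{The key result}

\begin{thm}\label{thm:key}
Let $S,T,R,V$ be sets of primes of a number field $K$, with $S$ infinite, $T$ large and $R,V$ finite. Let $A$ be a finite $\Gal_{K,V}$-module and $\cL=K_S^R$. Then
\[ \varprojlim_{\cL/L/K,\ \cores}\Sha^1(L_V/L,T;A)=0. \]
The same holds for $\cL=K_S^R(p)$, provided that $A$ is $p$-primary, $S\cap\cs(K(\mu_p)/K)$ is infinite, and the Frobenius elements at $T\sm V$ act on $A$ with $p$-power order.
\end{thm}

As the groups are finite, this says that for every $L$ the corestriction from some bigger $L'$ is zero.

\begin{ex}\label{ex:anti}
Let $K=\bQ$, $T=\{\ell\equiv3\bmod4\}$, $V=\{2,5,\infty\}$ and $S=T\cup V$. The primes over $T$ split completely in the anticyclotomic $\bZ_5$-extension of $\bQ(i)$. Hence
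\[ \Sha^1(\bQ_S/L,T;\bF_5)=\Sha^1(L_V/L,T;\bF_5)\neq0 \]
for all finite $\bQ_S/L/\bQ(i)$. So no Hasse principle holds at these levels. The limit along the anticyclotomic extension itself is non-zero, so $\cL$ cannot be an arbitrary tower either.
\end{ex}

\subsection{A norm relation}

Let $q>1$ be a power of $p$, and let $k$ be prime to $p$. Let $\Phi_1=(\bZ/q\bZ)^q$, with basis $\phi_1,\dots,\phi_q$. Let $\Delta=\langle s\rangle$ have order $k$. For $k>1$, let $s$ act on the field $B=\bF_p(\mu_k)$ by a primitive $k$-th root of unity. For $k=1$ put $B=0$. Set $\Phi_2=B\rtimes\Delta$ and $\Phi=\Phi_1\times\Phi_2$. The next lemma is a relation in characteristic $p$ of the kind studied in \cite{BFHP}.

\begin{lm}\label{lm:norm}
Let $G$ be a finite group, $\gamma\in G$ with $\gamma^{qk}=1$, and $g_i=(\gamma,\phi_i,s)\in G\times\Phi$. Then $N_\Phi$ lies in the two-sided ideal of $\bF_p[G\times\Phi]$ generated by $N_{\langle g_1\rangle},\dots,N_{\langle g_q\rangle}$.
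\end{lm}

\begin{proof}
Write $\gamma=\gamma_1\gamma_2$ in $\langle\gamma\rangle$, with $\gamma_1^q=\gamma_2^k=1$. The elements $a_i=\gamma_1\phi_i$ and $h=\gamma_2s$ have orders $q$ and $k$, and $N_{\langle g_i\rangle}=N_{\langle a_i\rangle}N_{\langle h\rangle}$. The groups $\langle\gamma_1\rangle\times\Phi_1$ and $\langle\gamma_2\rangle\times\Phi_2$ commute, so we may treat $N_{\Phi_1}$ and $N_{\Phi_2}$ separately in their group rings.

The first ring is commutative. Its augmentation ideal $J$ is generated by $t=\gamma_1-1$ and the $t_i=a_i-1$. We have $t^q=0$ and $N_{\langle a_i\rangle}=t_i^{q-1}$. A monomial divisible neither by $t^q$ nor by any $t_i^{q-1}$ has degree at most $q-1+q(q-2)<q(q-1)$. So $N_{\Phi_1}=\prod_i(\phi_i-1)^{q-1}\in J^{q(q-1)}$ lies in the ideal generated by the $N_{\langle a_i\rangle}$.

For the second ring we may assume $k>1$. For $0<j<k$ the map $1-s^j$ is bijective on $B$, so $\sum_{b\in B}bh^jb^{-1}=N_Bh^j$. For $j=0$ the sum is $\#B=0$. Hence $N_B=N_BN_{\langle h\rangle}-\sum_bbN_{\langle h\rangle}b^{-1}$. Finally, $N_{\Phi_2}=N_BN_\Delta$.
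\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}

We may assume that $A$ is $p$-primary. For finite $L/K$ put $Y(L)=\Sha^1(L_V/L,T;\bF_p)$. Shrinking $T$ only enlarges these groups.

\emph{Step 1: trivial coefficients.} Let $K'/K$ be the trivializing extension of $A$. For $L\supseteq\cL\cap K'$, the group $\Gal_{LK'/L}$ is independent of $L$, and restriction from $L$ to $LK'$ commutes with corestriction. On the kernel $\coh^1(LK'/L,A)$ of restriction, corestriction is multiplication by the degree. By Proposition \ref{prop:roots} and Lemma \ref{lm:aux}(iii), $p^\infty$ divides $[\cL:K]$, so the limit of these kernels vanishes.

Suppose the theorem fails. We obtain a non-zero compatible system of homomorphisms $\Gal_{LK'}\to A$. Multiplying by a power of $p$ and taking a coordinate of $A[p]$, we get a non-zero system
\[ y_L\in Y(LK'),\qquad \cL/L/K\text{ finite}, \]
compatible under corestriction. Choose $L_0/K$ Galois with $y_{L_0}\ne0$. Replacing $K'$ by $L_0K'$ and $y_L$ by $y_{LL_0}$, we may assume $y_K\ne0$.

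\emph{Step 2: preparing the base.} Let $K''/K$ be finite Galois and contain the extension of $K'$ cut out by $y_K$. Add to $R$ finitely many primes whose Frobenius classes exhaust $\Gal_{K''/K}$. This shrinks $\cL$ and achieves $\cL\cap K''=K$. Let a bar denote restriction of characters to $\Gal_{\cL K'}$. Then $\bar y_K\ne0$. Since $\bar y_K$ is a sum of conjugates of $\bar y_L$, all $\bar y_L$ are non-zero.

Choose $g$ for $T$ by Lemma \ref{lm:g}, and let $\gamma$ be its image in $G=\Gal_{K'/K}$. Choose $n=qk$ as above with $\gamma^n=1$. In the pro-$p$ case $\gamma$ has $p$-power order, and we take $k=1$. Replace $K$ by a field $K_1$ given by Proposition \ref{prop:roots} for a big $C$, replace $K'$ by $K_1K'$, and pull back all sets of primes. This preserves $\cL$, $G$, $\gamma$ and $\bar y_K\ne0$, and multiplies $u$ by at most $[K_1:K]$. So we may assume that $S\sm R$ contains disjoint sets $W_1,W_2,W_3$ of primes of norm $\equiv1\bmod n$, with
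\[ \#W_1=ku+1,\qquad \#W_2=u+\#W_1+1,\qquad \#W_3=6(u+\#W_1+\#W_2). \]

Let $r\geq1$ be divisible by all finite primes which lie in $V$ or some $W_i$, or ramify in $K'/K$. By Lemma \ref{lm:g} we may shrink $T$ to a large subset of $P_{K'/K}(\gamma)$ prime to $r$. Put
\[ \Gamma=G\times\Phi,\qquad\rho=r^2\,\#\Gamma\,\rd(K),\qquad b=p\,\#\Gamma\,[K:\bQ],\qquad\epsilon=(4q\,\#\Gamma)^{-1}. \]
Take $m$ and $x$ from Proposition \ref{prop:count} for these data, with $m$ sufficiently big.

\emph{Step 3: climbing a tower.} Let $\cN=K_{W_3}^{R\cup W_1\cup W_2}(p)\subseteq\cL$. By Lemma \ref{lm:aux}(iii), every finite subextension has a $(\bZ/p\bZ)^2$-extension inside $\cN$. An unramified prime splits in at least one of its $p+1$ subextensions of degree $p$. So over any $t$ such primes, one of these fields has at least $pt/(p+1)\ge t/p$ primes of relative degree one. Iterating, we find $F\subseteq\cN$ and a set $\cT$ of primes of $F$ over $T_x$, of degree one over $K$, with
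\[ m\le[F:K]<pm,\qquad \#\cT\ge\#T_x/(pm). \]
As $\cN/K$ is tame, $\rd(F)\le r\rd(K)$.

\emph{Step 4: prescribing Frobenius elements.} Lemma \ref{lm:aux}(i) gives $M\subseteq F_{W_2}^{R\cup W_1}$ with $\Gal_{M/F}=(\bZ/n\bZ)^{[F:K]}$. Let $\sigma_w\in\Gal_{M/F}$ be the Frobenius of $w\in\cT$. By Proposition \ref{prop:count}, for each prime $\ell\mid n$, every fibre of $w\mapsto\sigma_w\bmod\ell$ contains at most the proportion
\[ pm\,(e^{\epsilon m}2^{-m}+m^{-2})=o(1) \]
of $\cT$. So $\sigma_w-\sigma_{w'}$ is part of a basis of $\Gal_{M/F}$ for all but a proportion $o(1)$ of the pairs $(w,w')$.

We now argue as in the leftover hash lemma. Put $Q=\Phi_1\times\Delta$, choose a homomorphism $\lambda\colon\Gal_{M/F}\to Q$ uniformly at random, and let $\nu(a)$ be the proportion of $w\in\cT$ with $\lambda(\sigma_w)=a$. The image of a basis element is uniformly distributed, so the expectation of $\sum_a\nu(a)^2$ is at most $1/\#Q+o(1)$. Hence some $\lambda$ satisfies $\sum_a(\nu(a)-1/\#Q)^2=o(1)$. For this $\lambda$ we have $\nu(a)\ge1/(2\#Q)$ for all $a$. In particular $\lambda$ is onto, and defines $E_1/F$ and $F_1/F$ with groups $\Phi_1$ and $\Delta$.

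By Lemma \ref{lm:aux}(ii) for $W_1$, the field $F_1$ lies in a $\Phi_2$-extension $E_2/F$ inside $\cL$ (take $E_2=F$ if $k=1$). Since $\Phi_2$ has no non-trivial $p$-quotient, $E=E_1E_2$ has group $\Phi$ over $F$. As $E\subseteq\cL$, the field $E'=EK'$ has group $\Gamma$ over $F$. By \eqref{eq:rd}, its subfields have root discriminant at most $\rho$. They have degree at most $bm$.

\emph{Step 5: the upper bound.} All lifts of $s$ to $\Phi_2$ are conjugate. So if $\lambda(\sigma_w)=(\phi_i,s)$, the Frobenius class of $w$ in $\Gamma$ is that of $g_i=(\gamma,\phi_i,s)$. The fixed field $E'_i$ of $g_i$ therefore has at least $\#T_x/(2pm\,\#Q)$ primes over $T$ with norm in $(x,2x]$. They split completely in the admissible extension of $E'_i$ cut out by $Y(E'_i)$, whose degree is $\#Y(E_i')$. Proposition \ref{prop:count} gives
\[ \frac1{2pm\,\#Q}\le\frac{e^{\epsilon m}}{\#Y(E'_i)}+\frac1{m^2}, \]
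so $\dim Y(E'_i)\le2\epsilon m$ for big $m$. On $Y(E')$, the operator $N_{\langle g_i\rangle}=\res\circ\cores$ factors through $Y(E'_i)$. By Lemma \ref{lm:norm}, $N_\Phi Y(E')\subseteq\sum_i\sum_{h\in\Gamma}hN_{\langle g_i\rangle}Y(E')$. Hence
\begin{equation}\label{eq:upper}
\dim N_\Phi Y(E')\le2q\,\#\Gamma\,\epsilon m=m/2.
\end{equation}

\emph{Step 6: the lower bound.} Let $\tilde F\subseteq\cN$ be the Galois closure of $F/K$, and put $P=\Gal_{\tilde F/K}$ and $H=\Gal_{\tilde F/F}$. We identify $\Gal_{\cL/K}$ with $\Gal_{\cL K'/K'}$. Then $N_P\bar y_{\tilde F}=\bar y_K\ne0$. As $P$ is a $p$-group, every non-zero left ideal of $\bF_p[P]$ contains $N_P$. So $\bar y_{\tilde F}$ generates a free $\bF_p[P]$-module.

Take a finite Galois $L/K$ in $\cL$ containing $\tilde FE$. For $\sigma\in\Gal_{L/K}$ put $z_\sigma=\cores_{LK'/E'}(\sigma y_L)\in Y(E')$. Then
\[ \overline{N_\Phi z_\sigma}=\sum_{h\in\Gal_{L/F}}h\sigma\bar y_L=N_H\sigma\bar y_{\tilde F}. \]
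These elements span a space of dimension $(P:H)=[F:K]\ge m$. This contradicts \eqref{eq:upper}. \qed

\section{Arithmetic applications}\label{sec:appl}

\subsection{Results}

Let $R\subseteq S$ with $R$ finite, and let $p$ be a prime. We treat two cases together:
\begin{itemize}
\item[(I)] $S$ is large and $\Omega=K_S^R$;
\item[(II)] $S\cap\cs(K(\mu_p)/K)$ is large and $\Omega=K_S^R(p)$.
\end{itemize}
If $S$ is sharply $p$-stable for $\Omega/K$, it has positive density in $K(\mu_p)$. So these cases include those of \cite[Theorem 5.1]{Iv1}.

\begin{thm}\label{thm:appl}\mbox{}
\begin{itemize}
\item[(A)] In case (I), $\Omega_\fp=\overline{K_\fp}$ for $\fp\in S\sm R$ and $\Omega_\fp=K_\fp^\nr$ for $\fp\notin S$. In case (II), these fields are $K_\fp(p)$ and $K_\fp^\nr(p)$.
\item[(B)] For every $T\supseteq S$, the natural map from the free pro-$p$ product (in the sense of \cite[IV]{NSW})
\[ \mathop{\ast}_{\fp\in(R\cup(T\sm S))(\Omega)}\Gal_{\Omega_\fp}(p)\longrightarrow\Gal_{K_T/\Omega}(p) \]
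is an isomorphism.
\item[(C)] If $p$ is odd or $K$ is totally imaginary, then $\cd_p\Gal_{\Omega/K}=2$.
\end{itemize}
\end{thm}

The deduction from the Hasse principle follows the pattern of \cite[\S5]{Iv1} and \cite[X \S5]{NSW}.

\subsection{Grunwald--Wang in the limit}

For a prime $\fp$ of $K$ put $\cH^i_\fp=\varinjlim_{\Omega/L/K}\bigoplus_{w\mid\fp}\coh^i(L_w)$. This is the $\Gal_{\Omega/K}$-module induced from $\coh^i(\Omega_\fp)$.

\begin{prop}\label{prop:GW}
Part (A) of Theorem \ref{thm:appl} holds. Moreover, let $V\supseteq R\cup S_p\cup S_\infty$ be finite and $V'=R\cup(V\sm S)$. Then for all $i\ge1$,
\begin{equation}\label{eq:iso}
\coh^i(K_{S\cup V}/\Omega)\xrightarrow{\ \sim\ }\bigoplus_{\fp\in V'}\cH^i_\fp.
\end{equation}
\end{prop}

\begin{proof}
By Poitou--Tate duality \cite[8.6.7, 9.2.2]{NSW}, both the cokernel of $\coh^1(K_{S\cup V}/L)\to\bigoplus_{V(L)}\coh^1(L_w)$ and the group $\Sha^2(K_{S\cup V}/L,S\cup V;\bF_p)$ are dual to subquotients of $\Sha^1(L_V/L,S\sm V;\mu_p)$. Under this duality restriction corresponds to corestriction. Apply Theorem \ref{thm:key} with $T=S\sm V$, intersected with $\cs(K(\mu_p)/K)$ in case (II). We get
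\begin{equation}\label{eq:GW}
\coh^1(K_{S\cup V}/\Omega)\twoheadrightarrow\bigoplus_{\fp\in V}\cH^1_\fp,\qquad\coh^2(K_{S\cup V}/\Omega)\hookrightarrow\bigoplus_{\fp\in S\cup V}\cH^2_\fp.
\end{equation}

By maximality of $\Omega$, a class in $\coh^1(K_{S\cup V}/\Omega)$ which vanishes at $R$ and is unramified at $V\sm S$ is zero. With \eqref{eq:GW} this proves \eqref{eq:iso} for $i=1$. As $V$ is arbitrary, it also shows that $\coh^1(\Omega_\fp)=0$ for $\fp\in S\sm R$ and $\coh^1_\nr(\Omega_\fp)=0$ for $\fp\notin S$. This is (A) in case (II). In case (I) it holds for every $p$, and (A) follows because local Galois groups are prosolvable.

By (A), $\cH^i_\fp=0$ for $\fp\in S\sm R$ and $i\ge1$. So \eqref{eq:iso} is injective for $i=2$. It is surjective because $\coh^2(K_{S\cup V}/L)\to\bigoplus_{V'(L)}\coh^2(L_w)$ is onto for every $L$. This follows from the Poitou--Tate sequence, as $S\sm V$ contains a finite prime. For $i\ge3$ the global cohomology is the sum of the local groups at the real primes \cite[8.6.10]{NSW}, which gives \eqref{eq:iso}.
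\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{thm:appl}(B)]
First let $T=S\cup V$ with $V$ as above. In degree $i\geq1$ the free product has cohomology $\bigoplus_{V'}\cH^i_\fp$ \cite[4.3.14, 7.5.8]{NSW}. For any profinite group, inflation from the maximal pro-$p$ quotient is bijective on $\coh^1$ and injective on $\coh^2$. By \eqref{eq:iso}, our map is therefore bijective on $\coh^1$ and injective on $\coh^2$. So it is an isomorphism \cite[1.6.15]{NSW}.

By (A), the factors at primes outside $S$ are inertia groups. Dividing by those over $V\sm T$ gives the result for $S\subseteq T\subseteq S\cup V$. The general case is the inverse limit over the finite subsets of $T\sm S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:appl}(C)]
Let $U=\Gal_{\Omega/L}$ be an open subgroup, with decomposition groups $D_w$ for $w\in V'(L)$. Let $C$ and $C_w$ be the cones of the inflation maps on cochain complexes for $\Gal_{L,S\cup V}\to U$ and $\Gal_{L_w}\to D_w$. Their cohomology is the abutment of the rows $j\ge1$ of the respective Hochschild--Serre spectral sequences. By \eqref{eq:iso} and Shapiro's lemma, $C\to\bigoplus_wC_w$ is a quasi-isomorphism. By (A) we have $\cd_pD_w\le1$, so $\coh^2(C_w)=\coh^2(L_w)$. We obtain an exact sequence
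\[ \coh^2(K_{S\cup V}/L)\longrightarrow\bigoplus_{V'(L)}\coh^2(L_w)\longrightarrow\coh^3(U)\longrightarrow\coh^3(K_{S\cup V}/L)=0. \]
The first map is onto, as noted above. So $\coh^3(U)=0$ for all open $U$, and hence for a $p$-Sylow subgroup. This gives $\cd_p\le2$. By (A), some decomposition group at $S\sm R$ has $\cd_p=2$, so equality holds.
\end{proof}

\section{The $K(\pi,1)$-property}\label{sec:kpi}

A scheme $\Spec\caO_{K,S}$ is a $K(\pi,1)$ for $p$ (resp. a pro-$p$ $K(\pi,1)$) if and only if its universal covering (resp. universal pro-$p$ covering) has no $\bF_p$-cohomology in positive degrees. It is a $K(\pi,1)$ if it is one for all $p$. For $X=\Spec\caO_{L,S}$, a finite set $W$ of closed points and constant torsion coefficients, there is the excision sequence (cf. \cite[Satz 3.1]{Sch})
\begin{equation}\label{eq:exc}
\cdots\to\coh^i(X)\to\coh^i(X\sm W)\to\bigoplus_{w\in W}\coh^i(L_w)/\coh^i_\nr(L_w)\to\coh^{i+1}(X)\to\cdots.
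\end{equation}

\subsection{Large sets}

\begin{thm}\label{thm:kpi}
If $S$ is large, then $\Spec\caO_{K,S}$ is a $K(\pi,1)$. If $S\cap\cs(K(\mu_p)/K)$ is large, it is also a pro-$p$ $K(\pi,1)$.
\end{thm}

\begin{proof}
We may assume $S\supseteq S_\infty$. Take $R=\emptyset$ and $V=S_p\cup S_\infty$, so $V'=S_p\sm S$. The covering in question is the normalization $\tilde X$ in $\Omega$. By \cite[II.2.9]{Mi}, $\coh^i(\tilde X[1/p])=\coh^i(K_{S\cup V}/\Omega)$. Pass to the limit over $L$ in \eqref{eq:exc} with $W=V'(L)$. The local term vanishes for $i=0$, and by (A) it becomes $\bigoplus_{V'}\cH^i_\fp$ for $i\ge1$. So \eqref{eq:iso} gives $\coh^i(\tilde X)=0$ for all $i\ge1$.
\end{proof}

\begin{ex}\label{ex:scd}
Let $S=\{\ell\equiv4\bmod9\}\cup\{\infty\}$. Comparing ramification at $3$ gives $\bQ(\mu_9)\cap\bQ_S(\mu_3)=\bQ(\mu_3)$. So $S$ is sharply $3$-stable by \cite[Corollary 3.4]{Iv1}. We claim that $\scd_3\Gal_{\bQ,S}=3$.

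Let $L=\bQ(\sqrt{13})\subseteq\bQ_S$. For every finite $w\in S(L)$, the $3$-part of $k_w^\times$ has order $3$. Let $\varepsilon$ be the cube of a unit of infinite order. By reciprocity, every $\chi\in\coh^1(\Gal_{L,S\cup\{3\}},\bQ_3/\bZ_3)$ satisfies $\sum_{w\mid3}\chi_w(\varepsilon)=0$. But $\varepsilon$ has non-trivial image in the pro-$3$ completion of $\prod_{w\mid3}\caO_w^\times$. So for $i=1$ and $W=S_3(L)$, the map to the local term of \eqref{eq:exc} is not onto. By Theorem \ref{thm:kpi}, $\coh^2(\Gal_{L,S},\bQ_3/\bZ_3)\ne0$. This is the $3$-part of $\coh^3(\Gal_{L,S},\bZ)$, and the claim follows from $\cd_3=2$.
\end{ex}

\subsection{Finite sets}

The following theorem contains the conjecture of \cite[\S6]{Iv1}, since both stability conditions proposed there force $T$ to have positive density in $K(\mu_p)$.

\begin{thm}\label{thm:finite}
Let $p$ be odd or $K$ totally imaginary. Let $S$ be finite, and let $T\cap\cs(K(\mu_p)/K)$ have positive upper Dirichlet density. Then $\Spec\caO_{K,S\cup T_1}$ is a pro-$p$ $K(\pi,1)$ for some finite $T_1\subseteq T$.
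\end{thm}

As in \cite{Sch}, we use the cup-product criterion of Labute, Schmidt and Labute--Min\'a\v c (\cite{La,Sch,LM}; see \cite{Ga} for all $p$). It says that a finitely presented pro-$p$ group $G$ has $\cd G\le2$ if some subspace $\cV\subseteq\coh^1(G)$ satisfies $\cV\cup\cV=0$ and $\cV\cup\coh^1(G)=\coh^2(G)$.

Archimedean primes play no role here. We may assume that all primes of $T$ have norm $\equiv1\bmod p$. Take the limit $s\to1$ in the definition of Dirichlet density along a fixed ultrafilter which realizes the upper density of $T$. Over every number field this gives a finitely additive density $\delta$, defined on all sets, for which Chebotarev's theorem holds.

\begin{lm}\label{lm:reg}
Let $Z$ be a set of primes of a number field $F$ with $\delta(Z)>0$. There is a set $Z_0=Z\cap P_{M/F}(\sigma)$ with $\delta(Z_0)>0$ and $\delta(Z_0\cap\cs(M'/F))\le\frac23\delta(Z_0)$ for every finite Galois $M'/F$ with $M'\not\subseteq M$.
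\end{lm}

\begin{proof}
Let $\beta$ be the supremum of $\delta(Z\cap P)/\delta(P)$ over all $P=P_{M/F}(\sigma)$, and choose $P$ with ratio at least $\frac34\beta$. Up to a finite set, $P\cap\cs(M'/F)$ is a finite disjoint union of such sets, of total density at most $\delta(P)/2$. So it meets $Z$ in density at most $\beta\delta(P)/2\leq\frac23\delta(Z_0)$.
\end{proof}

We also need duality. For a set $W$ of primes of $F$ put $X_W=\Spec\caO_{F,W}$. Let $W$ be finite, and let $A$ be a finite locally constant sheaf of $\bF_p$-vector spaces on $X_W$, with Cartier dual $A'$. By Artin--Verdier duality (\cite[III.3.2]{Mi}; cf. \cite[Theorem 4.1]{Sch}), the finite groups
\begin{align*}
\Sha^2_W(A)&=\ker\Big(\coh^2(X_W,A)\to\prod_{v\in W}\coh^2(F_v,A)\Big),\\
\Sel_W(A')&=\ker\Big(\coh^1_\fl(X_W,A')\to\prod_{v\in W}\coh^1(F_v,A')\Big)
\end{align*}
are naturally dual. The second is a subgroup of $\coh^1(F,A')$. Adding a prime $v\nmid p$ to $W$ just imposes vanishing at $v$.

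\begin{lm}\label{lm:iso}
Let $T_*$ be an infinite set of primes of $F$ of norm $\equiv1\bmod p$, and $\equiv1\bmod4$ if $p=2$. For every $k$ there is a $k$-dimensional $\cV\subseteq\coh^1(X_{T_*})$ with the following property. If $W_0\neq\emptyset$ is the set of primes at which $\cV$ ramifies, then $\cV\cup\cV=0$ in $\coh^2(X_{W_0})$.
\end{lm}

\begin{proof}
Shrink $T_*$ to an infinite set on which $\Sel_{\{v\}}(\mu_p)$ is independent of $v$. Then $\Sha^2_W(\bF_p)$ is the same finite group for all finite non-empty $W\subseteq T_*$. So $\coh^2(X_W)\to\coh^2(X_{T_*})$ is injective, and we may compute in the latter group.

Choose $g$ for $T_*$ by Lemma \ref{lm:g}. Suppose that $\chi_1,\dots,\chi_{j-1}$ vanish on $g$ and have trivial cup products. The set $T_j\subseteq T_*$ of primes at which they all vanish is infinite, so $\coh^1(X_{T_j})$ is infinite by \eqref{eq:ray}. For $\chi$ in this space, $\chi_i\cup\chi$ vanishes locally wherever $\chi_i$ is unramified. The class $\chi\cup\chi$ is zero for odd $p$. For $p=2$ it is additive in $\chi$, and at $v\in T_*$ it equals $\chi_v\cup(-1)=0$. So all these products lie in a finite subgroup of $\coh^2(X_{T_*})$. The conditions $\chi(g)=0$, $\chi_i\cup\chi=0$ and $\chi\cup\chi=0$ thus define a subspace of finite codimension. Choose $\chi_j$ in it, independent of the earlier characters.
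\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
\emph{Step 1: choices.} For odd $p$ put $F=K$. For $p=2$, apply Lemma \ref{lm:reg} to $T$, and choose a biquadratic extension of $K$ in $K_T$ which is linearly disjoint from $M$. In one of its quadratic subfields $F$, a proportion between $\frac13$ and $\frac23$ of $Z_0$ splits.

In both cases, apply Lemma \ref{lm:reg} over $F$ to the primes over $T\cap\cs(F/K)$. From now on $Z_0$ and $M$ denote the result, and $\delta_0=\delta(Z_0)$. Let $T_*$ consist of the primes over $T$ which are unramified in $M/F$ and, if $p=2$, inert in $F/K$. It satisfies the hypothesis of Lemma \ref{lm:iso}. Put $r_0=1+\log_p(2/\delta_0)$, and choose $k$ with
\[ k>r_0+1,\qquad k>\dim\coh^1(X_\emptyset),\qquad 2p^{-k}+p^{r_0-k}<\delta_0/3. \]
Let $\cV$ and $W_0\ne\emptyset$ be given by Lemma \ref{lm:iso}, and let $F_\cV/F$ be cut out by $\cV$. Let $Z_1$ be the set of $v\in Z_0\sm W_0$ such that no $K$-conjugate of $v$ splits completely in $F_\cV$. Then $\delta(Z_0\sm Z_1)\le2p^{-k}$, so $\delta(Z_1)\ge\delta_0/2$.

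Let $B=\bF_p\oplus\cV$, with action $\sigma(a,\chi)=(a+\chi(\sigma),\chi)$. The connecting map of $0\to\bF_p\to B\to\cV\to0$ is the cup product, up to sign. Choose a finite $W$ with $W_0\subseteq W\subseteq W_0\cup Z_1$, so big that:
\begin{itemize}
\item[(a)] every class in $\Sel_W(B')$ vanishes at all primes of $Z_1$;
\item[(b)] no prime over $S$, and no prime ramified in $F/K$, splits completely in $F_W(p)$.
\end{itemize}
Here (a) is possible because $\Sel_{W_0}(B')$ is finite, and (b) by Theorem \ref{thm:appl}(A) for $W_0\cup Z_1$.

\emph{Step 2: the map $\Sel_W(\cV')\to\Sel_W(B')$ is onto.} Let $c\in\Sel_W(B')$. Over $F_1=F(\mu_p)$ identify $\mu_p$ with $\bF_p$. Define $h\colon\Gal_F\to\cV^*$ by $h(\sigma)(\chi)=-\chi(\sigma)$. It is onto, even on $\Gal_{F_1}$. On $\Gal_{F_1}$, a cocycle for $c$ consists of a character $\xi$ and a map $f$ to $\cV^*$ with
\[ f(\sigma\tau)=f(\sigma)+f(\tau)+\xi(\tau)h(\sigma). \]
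For each decomposition group $D$ over $W_0\cup Z_1$, local triviality means that
\begin{equation}\label{eq:loc}
\xi|_D=0\quad\text{and}\quad f|_D=a_Dh|_D\quad\text{for some }a_D\in\bF_p.
\end{equation}
Let $F_2/F_1$ be cut out by $\xi$. On $\Gal_{F_2}$ the maps $f_a=f-ah$, for $a\in\bF_p$, are homomorphisms. The set $Z_1$ splits completely in $F_2$, and every prime over it splits completely in the extension cut out by some $f_a$. So $\delta_0/2\le\sum_a1/\#\im f_a$. Hence $\dim\im f_a\le r_0$ for some $a$.

If $\xi(\tau)=1$ for some $\tau$, the cocycle relation gives $h(\sigma)=f_a(\tau^{-1}\sigma\tau)-f_a(\sigma)$ for $\sigma\in\Gal_{F_2}$. Then $k-1\le r_0$, which is false. So $\xi=0$. Since $p\nmid[F_1:F]$, the class $c$ comes from some $e\in\coh^1_\fl(X_W,\cV')$, and we may take $f=e|_{\Gal_{F_1}}$ above.

We can arrange that $\dim\im f\le r_0$. If $F_1=F$, then $h$ is the image of a generator of $\mu_p(F)$ under the connecting map, so we may replace $e$ by $e-ah$. Otherwise some $\tau\in\Gal_F$ acts on $\mu_p$ by $\omega\ne1$, and $(\omega-1)f(\sigma)=f_a(\tau\sigma\tau^{-1})-f_a(\sigma)$ lies in $\im f_a$.

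By \eqref{eq:loc}, $f$ vanishes at $v\in Z_1$ unless $h(\mathrm{Frob}_v)\in\im f$. The exceptions have density at most $p^{r_0-k}$. So more than $\frac23$ of $Z_0$ splits completely in the field cut out by $f$, which is Galois over $F$. By Lemma \ref{lm:reg} this field lies in $M$. Thus $f$ vanishes at all primes of $Z_0$, as they have the same Frobenius class in $M/F$. Also $f$ is unramified at $W_0$, where $h$ is ramified, so $a_D=0$ there. Hence $e\in\Sel_W(\cV')$.

\emph{Step 3: $X_W$ is a pro-$p$ $K(\pi,1)$.} By duality, $\Sha^2_W(B)\to\Sha^2_W(\cV)$ is injective. At each $v\in W$ some $\chi\in\cV$ is non-zero and $\mu_p\subseteq F_v$, so $\coh^2(F_v)=\chi\cup\coh^1(F_v)$. Hence the image of $\coh^2(X_W)$ in $\coh^2(X_W,B)$ lies in $\Sha^2_W(B)$. It maps to zero in $\coh^2(X_W,\cV)$, so it is zero. This means that $\coh^2(X_W)=\cV\cup\coh^1(X_W)$.

The injection $\coh^2(\Gal_{F,W}(p))\to\coh^2(X_W)$ is therefore bijective, and the criterion gives $\cd\Gal_{F,W}(p)\le2$. Since $\coh^i(X_W)=0$ for $i\ge3$, the claim follows \cite[Korollar 3.7]{Sch}.

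\emph{Step 4: descent to $K$.} Let $T_1\subseteq T$ consist of the primes below $W$ and those ramified in $F/K$. Put $W'=(S\cup T_1)(F)$. By (b) and the choice of $T_*$ and $Z_1$, no prime of $W'\sm W$ splits completely in $F_W(p)$. As $\Gal_{F,W}(p)$ is torsion-free, their decomposition groups are infinite.

We conclude by Schmidt's enlargement argument. Let $X'$ be the normalization of $X_{W'}$ in $F_W(p)$. By \eqref{eq:exc}, $\coh^i(X')=0$ for $i\ge2$. So the pro-$p$ fundamental group of $X'$ is free, and $X'$ is a pro-$p$ $K(\pi,1)$. It has the same universal pro-$p$ covering as $\Spec\caO_{K,S\cup T_1}$.
\end{proof}

\end{document}
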